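# Homological dimension of commutative algebraic groups and their isogeny categories over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brion proved that commutative algebraic groups up to isogeny form a category of homological dimension 1. We determine the homological dimension, over every field, when one inverts only the isogenies with prescribed geometric composition factors. In particular, over an imperfect field $k$ the category of commutative algebraic groups itself has dimension $\max(3,1+\operatorname{cd}k)$. This settles the case left open by Serre, Oort, Milne and Brion. We also compute the dimension of the category of finite commutative group schemes, and prove that the higher profinite homotopy functors vanish over every field.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, with algebraic closure $\bar k$, separable closure $k_s$, perfect closure $k_i$ and Galois group $\Gamma=\operatorname{Gal}(k_s/k)$. Write $\operatorname{cd}_\ell k$ for the $\ell$-cohomological dimension of $\Gamma$, and $\operatorname{cd}k=\sup_\ell\operatorname{cd}_\ell k$. If $p>0$, then $\operatorname{cd}_pk\le1$ [S2, II.2.2].

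A *group* means a commutative group scheme of finite type. Let $\mathcal C$ be the abelian category of $k$-groups and $\mathcal F$ its Serre subcategory of finite groups. The homological dimension $\operatorname{hd}$ of an abelian category is the supremum of the degrees of its nonzero Yoneda Ext groups.

### Previous results

Serre [S1] and Oort [O2] treated algebraically closed fields. For perfect $k$, Milne [M1] proved that $\operatorname{hd}\mathcal C$ equals $1+\operatorname{cd}k$ if $p=0$, and $\max(2,1+\operatorname{cd}k)$ if $p>0$. The main result of Brion's paper [B1] is
$$\operatorname{hd}(\mathcal C/\mathcal F)=1\quad\text{for every field }k.\tag{1}$$

The strongest generalization I know is in [B2]. For a set $P$ of primes, put $d_P=1+\sup_{\ell\notin P}\operatorname{cd}_\ell k$, where an empty supremum is $0$. Then the quotient of $\mathcal C$

- by the finite $P$-primary groups has dimension $d_P$, if $p=0$ or $p\in P$;
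- by the étale $P$-primary groups has dimension $\max(2,d_P)$, if $p>0$ and $k$ is perfect;
- by the infinitesimal groups has dimension $\max(2,1+\operatorname{cd}k)$, if $p>0$. (This corrects a passing remark in the introduction of [B1].)

In each case either $k$ is perfect, or the category is unchanged on passing to $k_i$. The determination of $\operatorname{hd}\mathcal C$ for imperfect $k$ is recorded as an open question in the introduction of [B2].

### New results

The simple finite $\bar k$-groups are the $\mathbb Z/\ell$ for primes $\ell\ne p$ and, if $p>0$, the three groups $\mathbb Z/p,\alpha_p,\mu_p$. Let $\Sigma$ be any set of these. Let $\mathcal F_\Sigma$ consist of the finite $k$-groups whose composition factors over $\bar k$ all lie in $\Sigma$. Put
$$\mathcal C_\Sigma=\mathcal C/\mathcal F_\Sigma,\qquad \Sigma_p=\Sigma\cap\{\mathbb Z/p,\alpha_p,\mu_p\}.$$
All the categories above have this form.

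**Theorem A.** *For every field $k$ and every $\Sigma$,*
$$\operatorname{hd}\mathcal C_\Sigma=\max\Big(\delta,\ \sup_{\ell\ne p,\ \mathbb Z/\ell\notin\Sigma}(1+\operatorname{cd}_\ell k)\Big).$$
*Here $\delta=1$ if $p=0$. For $p>0$, $\delta$ is given by the following table.*

| $\Sigma_p$ | $k$ perfect | $k$ imperfect |
|---|---|---|
| $\varnothing$ | $2$ | $3$ |
| $\{\mathbb Z/p,\alpha_p\}$ | $1+\operatorname{cd}_pk$ | $2$ |
| $\{\mathbb Z/p,\alpha_p,\mu_p\}$ | $1$ | $1$ |
| any of the other five subsets | $2$ | $2$ |

*In particular, if $k$ is imperfect, then* $\operatorname{hd}\mathcal C=\max(3,1+\operatorname{cd}k)$.

The answer does not depend on the size of $[k:k^p]>1$, which may be infinite. The theorem also shows exactly how far (1) can be strengthened. For imperfect $k$, the category $\mathcal C_\Sigma$ has dimension 1 if and only if $\Sigma$ contains all three groups of order $p$ and every $\mathbb Z/\ell$ with $\operatorname{cd}_\ell k>0$.

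**Theorem B.** *Let $p>0$. Then $\operatorname{hd}\mathcal F=\max(\varepsilon,1+\operatorname{cd}k)$, where $\varepsilon=3$ if $\operatorname{Br}(L)[p]\neq0$ for some finite separable extension $L/k$, and $\varepsilon=2$ otherwise.*

Thus $\operatorname{hd}\mathcal F=2<3=\operatorname{hd}\mathcal C$ over an imperfect separably closed field.

Let $\varpi_0:\operatorname{Pro}(\mathcal C)\to\operatorname{Pro}(\mathcal F)$ take the largest profinite quotient, and let $\varpi_i$ be its left derived functors. Brion [B3] proved that $\varpi_i=0$ for $i\geq2$ when $k$ is perfect. For imperfect $k$, the introduction of [B3] says that "it seems very likely that $\varpi_2$ is nontrivial". We show that it is trivial.

**Theorem C.** *Over every field, $\varpi_i=0$ for all $i\ge2$. Equivalently, $\varpi_1$ is left exact.*

The main new ingredient is Proposition 9, a vanishing theorem for higher extensions of unipotent groups by tori. It governs the imperfect case of Theorems A and B. Its proof uses quotients of Weil restrictions of a torus, a familiar source of such extensions ([T, §9], [B1, Remarks 2.12]).

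We use (1) as an input, and the reduction to torsion groups follows [B2]. The groups $\operatorname{Ext}^i(-,\mathbb G_a)$ over imperfect fields were studied by Hazewinkel and Oort [HO], who also considered the dimension problem. The fppf group $\operatorname{Ext}^2(\mathbb G_a,\mathbb G_m)$ is studied in [R]. No novelty is claimed for Lemmas 1–5 and 10, or for the nonvanishing of $\operatorname{Ext}^2(\mathbb G_a,\mathbb G_m)$.

## 2. Conventions and formal tools

We write $\operatorname{Ext}$, $\operatorname{Ext}_\Sigma$ and $\operatorname{Ext}_K$ for Ext in $\mathcal C$, in $\mathcal C_\Sigma$, and in the category of $K$-groups. A class in $\operatorname{Ext}^i(X,Y)$ *dies in* $Y'$ if a given map $Y\to Y'$ sends it to zero. Every class of positive degree dies under some embedding, namely the first arrow of a representing extension.

We use the following structure theory freely; see [B1, §2.1] and [DG, IV.2–3].

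- Every group has an affine subgroup with quotient an abelian variety. It also has a finite subgroup with smooth connected quotient.
- Every affine group has a largest subgroup of multiplicative type, with unipotent quotient. Over a perfect field, the category of affine groups is the product of the categories of multiplicative type and unipotent groups.
- **(U1)** The quotient of $\mathbb G_a$ by a finite subgroup is isomorphic to $\mathbb G_a$. Every unipotent group has a finite filtration whose quotients are $\mathbb G_a$ or kernels of isogenies $\mathbb G_a\to\mathbb G_a$.
- **(U2)** A smooth connected unipotent group becomes *split*, that is, an iterated extension of copies of $\mathbb G_a$, over a finite purely inseparable extension.

For $p>0$, we also use the Verschiebung $V_H:H^{(p)}\to H$ [SGA3, VII$_A$, 4.3]. It is natural in $H$, zero for $\mathbb G_a$, and an isomorphism for tori.

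**Lemma 1.** *Let $\mathcal B$ be a Serre subcategory of an essentially small abelian category $\mathcal A$. Let $\Lambda\subset\mathbb Q$ be a subring and $(Y_\lambda)$ a filtered direct system in $\mathcal A$. Suppose that $\Lambda\otimes\varinjlim\operatorname{Ext}^j_{\mathcal A}(N,Y_\lambda)=0$ for all $N\in\mathcal B$ and $j\ge0$. Then for all $X$ and $i$,*
$$\Lambda\otimes\varinjlim\operatorname{Ext}^i_{\mathcal A}(X,Y_\lambda)\xrightarrow{\ \sim\ }\Lambda\otimes\varinjlim\operatorname{Ext}^i_{\mathcal A/\mathcal B}(X,Y_\lambda).$$
*Dually, if $\operatorname{Ext}^j_{\mathcal A}(X,N)=0$ for all $N\in\mathcal B$ and $j\geq 0$, then $\operatorname{Ext}^i_{\mathcal A}(X,Y)=\operatorname{Ext}^i_{\mathcal A/\mathcal B}(X,Y)$ for all $Y$ and $i$.*

*Proof.* By [My, Thm. 3.2], $D^b(\mathcal A/\mathcal B)$ is the Verdier quotient of $D^b(\mathcal A)$ by the complexes with cohomology in $\mathcal B$. Hence
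$$\operatorname{Ext}^i_{\mathcal A/\mathcal B}(X,Y)=\varinjlim_{s:X'\to X}\operatorname{Hom}_{D^b(\mathcal A)}(X',Y[i]),$$
where the cone of $s$ is such a complex. The cohomological functor $\Lambda\otimes\varinjlim_\lambda\operatorname{Hom}(-,Y_\lambda[i])$ vanishes on all shifts of objects of $\mathcal B$, hence on all these complexes. It therefore inverts every $s$. Interchanging the two limits proves the first assertion. The second follows by passing to opposite categories. ∎

A Serre subcategory $\mathcal B\subset\mathcal A$ has the *lifting property* if, for every epimorphism $X\to Y$ with $Y\in\mathcal B$, some subobject of $X$ lying in $\mathcal B$ maps onto $Y$. This property, or its dual, implies that $\operatorname{Ext}_{\mathcal B}=\operatorname{Ext}_{\mathcal A}$ on $\mathcal B$ [KS, Thm. 13.2.8].

**Lemma 2.** *Ext groups in each of the following subcategories agree with those in $\mathcal C$: affine groups; finite groups; finite $\ell$-primary groups; finite $p$-primary groups of multiplicative type.*

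*Proof.* We check the lifting property for $X\to Y$. If $Y$ is affine, choose an affine $X'\subset X$ with $X/X'$ an abelian variety. The cokernel of $X'\to Y$ is an affine abelian variety, hence zero. For finite $Y$ the property is [B1, Lemma 2.2]. In the last two cases, replace a finite lift by its primary part, and then, in the last case, by the largest subgroup of multiplicative type of that part. ∎

**Lemma 3.** *For every prime $\ell$, the category of finite discrete $\ell$-primary $\Gamma$-modules has dimension $1+\operatorname{cd}_\ell k$.*

*Proof.* This category has the dual lifting property inside the finitely generated discrete modules: use the quotients $X/\ell^nX$. The latter have the lifting property inside all discrete modules. So we may compute $\operatorname{Ext}_\Gamma$ among all discrete modules.

The spectral sequence $H^a(\Gamma,\operatorname{Ext}^b_{\mathbb Z}(A,B))\Rightarrow\operatorname{Ext}_\Gamma^{a+b}(A,B)$ of [M2, I, §0] gives the upper bound. For $0\le n\le\operatorname{cd}_\ell k$, there is a finite $B$ killed by $\ell$ with $H^n(\Gamma,B)\ne0$ [S2, I.3.1]. The sequence $0\to\mathbb Z\to\mathbb Z\to\mathbb Z/\ell\to0$ embeds this group in $\operatorname{Ext}_\Gamma^{n+1}(\mathbb Z/\ell,B)$. ∎

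## 3. Weil restriction

For a finite extension $K/k$, Weil restriction $\mathrm R_{K/k}$ is right adjoint to base change. It preserves smoothness and short exact sequences of smooth groups [CGP, §A.5]. It is not exact on all groups when $K/k$ is inseparable, but Shapiro's lemma still holds for smooth targets.

**Lemma 4.** *Let $G$ be a $k$-group and $H$ a smooth $K$-group. Base change followed by the counit gives isomorphisms*
$$\theta^i:\operatorname{Ext}^i(G,\mathrm R_{K/k}H)\to\operatorname{Ext}^i_K(G_K,H).$$

*Proof.* First, every group $Y$ embeds in a smooth group. Choose a finite $N\subset Y$ with $Y/N$ smooth. By Cartier duality, $N$ embeds in the smooth group of units of the finite algebra $\mathcal O(N^D)$. The pushout of $Y$ along this embedding is an extension of smooth groups, hence smooth.

Both sides of $\theta$ have long exact sequences for short exact sequences of smooth $K$-groups, and $\theta$ is compatible with them. We claim that each class of positive degree, on either side, is killed by an embedding $H\subset H'$ with $H'$ smooth.

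On the right this follows from the first paragraph. A class on the left dies under some embedding $\mathrm R_{K/k}H\subset X$. Push out $(\mathrm R_{K/k}H)_K\subset X_K$ along the counit to $H$, and embed the result in a smooth group $H'$. By adjunction, $\mathrm R_{K/k}H\to\mathrm R_{K/k}H'$ factors through $X$. This proves the claim.

The map $\theta^0$ is bijective. Suppose $\theta^{i-1}$ is bijective for all smooth groups. Applying this to $H'$ and $H'/H$ shows that $\theta^i$ identifies the subgroups of classes killed by $H\subset H'$. By the claim, $\theta^i$ is bijective. ∎

For a smooth $k$-group $H$ and a finite extension $K\subset\bar k$, put $R_KH=\mathrm R_{K/k}(H_K)$. For $K\subset L$ there are embeddings $H\subset R_KH\subset R_LH$, which correspond to base change under Lemma 4. If $\Omega$ is a filtered union of such fields $K$, then
$$\varinjlim_K\operatorname{Ext}^i(G,R_KH)=\varinjlim_K\operatorname{Ext}^i_K(G_K,H_K)=\operatorname{Ext}^i_\Omega(G_\Omega,H_\Omega).\tag{2}$$
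Indeed, extensions and Yoneda equivalences are finite diagrams of groups, so they descend to some $K$.

We have $(R_KH)(\bar k)=H(A_K)$, where $A_K=K\otimes_k\bar k$. If $p>0$ and $K=k(a_1,\dots,a_r)$, put $K'=k(a_1^{1/p},\dots,a_r^{1/p})$. Since $\bar k$ is perfect,
$$x\mapsto x^p\ \text{ maps }A_{K'}\text{ onto }A_K,\text{ and }A_{K'}^\times\text{ onto }A_K^\times.\tag{3}$$

## 4. Extensions by unipotent groups

In §§4–5 we assume $p>0$.

**Lemma 5.** *Let $G$ be affine, $M$ of multiplicative type, and $U$ unipotent.*

*(a) $\operatorname{Ext}^i(G,\mathbb G_a)=0$ for $i\ge2$.*

*(b) $\operatorname{Ext}^i(M,U)=0$ for all $i$. If $k$ is perfect, then also $\operatorname{Ext}^i(U,M)=0$ for all $i$.*

*Proof.* Over a perfect field, (b) follows from Lemma 2 and the product decomposition of the affine category.

Over $\bar k$, all Ext groups of degree at least 3 vanish [O2, Thm. 14.1], and $\operatorname{Ext}^2(\mathbb G_a,\mathbb G_a)=0$ [DG, V.1.5.1–2]. So (a) over $\bar k$ follows from (b), (U1) and long exact sequences.

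In general, $\mathbb G_a\to R_K\mathbb G_a$ is a linear embedding of vector groups, so it splits. By (2), $\operatorname{Ext}^i(G,\mathbb G_a)$ injects into the corresponding group over $\bar k$. This gives (a), and (b) for $U=\mathbb G_a$. The general case of (b) follows from (U1). ∎

**Lemma 6.** *Let $U$ be smooth, connected and unipotent. For all $G$, $\Sigma$ and $i$,*
$$\operatorname{Ext}^i_\Sigma(G,U)=\varinjlim_{N\subset U,\ N\in\mathcal F_\Sigma}\operatorname{Ext}^i(G,U/N).$$

*Proof.* It suffices to prove the following for all such $U$: if $S\in\mathcal F_\Sigma$, then each $\xi\in\operatorname{Ext}^j(S,U)$ dies in some $U/N$ with $N\in\mathcal F_\Sigma$. Lemma 1 then applies to the system $(U/N)$, whose transition maps are isomorphisms in $\mathcal C_\Sigma$.

By dévissage and Lemma 5(b), we may assume that $S\neq0$ is an étale $p$-group or an infinitesimal unipotent group. Let $\mathcal B$ be the class of all groups of the same one of these two kinds. Then $\mathcal B\subset\mathcal F_\Sigma$. We have:

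$(*)$ If $X\to Y$ is an epimorphism of unipotent groups with smooth kernel and $Y\in\mathcal B$, then some subgroup of $X$ in $\mathcal B$ maps onto $Y$.

In the infinitesimal case this is [B1, Lemma 2.2(ii)]. In the étale case, $X(k_s)\to Y(k_s)$ is onto, and lifts of the elements of $Y(k_s)$ generate a finite $\Gamma$-submodule of $X(k_s)$.

Now use induction on $j$. For $j=0$, take $N$ to be the image of $\xi$. For $j=1$, let $X$ be the extension, and choose $N'\subset X$ mapping onto $S$ by $(*)$. The extension splits modulo $N=U\cap N'$.

Let $j\ge2$. By (U2), $U$ embeds in a split unipotent group $W=R_KU$. By Lemma 5(a), $\xi=\partial\eta$ with $\eta\in\operatorname{Ext}^{j-1}(S,W/U)$. By induction, $\eta$ dies modulo a subgroup $N''\in\mathcal B$ of $W/U$. Lift $N''$ to $N'\subset W$ by $(*)$, and put $N=U\cap N'$. The exact sequence
$$0\to U/N\to W/N'\to(W/U)/N''\to0$$
shows that $\xi$ dies in $U/N$. ∎

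**Proposition 7.** *Let $G$ be affine and $U$ unipotent. Then $\operatorname{Ext}^i_\Sigma(G,U)=0$ for $i\ge3$. If $\alpha_p\in\Sigma$ and $U$ is connected, this also holds for $i=2$.*

*Proof.* Lemmas 5(a) and 6, together with (U1), give $\operatorname{Ext}^i_\Sigma(G,\mathbb G_a)=0$ for $i\ge2$. The first assertion follows from (U1).

Suppose $U$ is connected. Its quotient $U_1$ by a large Frobenius kernel is smooth and connected. By (U2), $U_1^{(p^n)}$ is split for large $n$. The Frobenius isogeny $U_1\to U_1^{(p^n)}$ has infinitesimal unipotent kernel. Hence, if $\alpha_p\in\Sigma$, then $U$ is isomorphic in $\mathcal C_\Sigma$ to a split group. ∎

## 5. Extensions of unipotent groups by tori

Fix a torus $T$. In this section $K$ runs over the finite subextensions of $k_i/k$. Put
$$U_K=R_KT/T.$$
These groups form a direct system with injective transition maps.

**Lemma 8.**

*(a) $U_K$ is smooth, connected and unipotent, of dimension $([K:k]-1)\dim T$. It is killed by $p$ if $K\subset k^{1/p}$.*

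*(b) With $K'$ as in (3), multiplication by $p$ maps $U_{K'}$ onto $U_K$, with connected kernel.*

*(c) $\varinjlim U_K(k_s)=T(\bar k)/T(k_s)$. In particular this group is $p$-divisible.*

*(d) $\operatorname{Ext}^1(\mathbb G_a,T)=0$ and $\operatorname{Hom}(\mathbb G_a,U_K)=0$.*

*Proof.* Let $r=\dim T$. The algebra $A_K$ is local, with nilpotent maximal ideal $\mathfrak m$ and residue field $\bar k$. Hence $(R_KT)(\bar k)=(A_K^\times)^r$ and $U_K(\bar k)=(1+\mathfrak m)^r$. If $K\subset k^{1/p}$, every element of $\mathfrak m$ has $p$-th power zero. This proves (a).

By (3) and smoothness, multiplication by $p$ maps $R_{K'}T$ onto $R_KT$. Its kernel has $\bar k$-points $(1+I)^r$, where $I=\{y\in A_{K'}:y^p=0\}$ is a linear subspace. So this kernel is connected. Since $p:T\to T$ is onto, the snake lemma shows that the kernel of $U_{K'}\to U_K$ is a quotient of it. This proves (b).

Since $T$ is smooth, $U_K(k_s)=T(K\otimes_kk_s)/T(k_s)$. As $k_i\otimes_kk_s=\bar k$, we get (c).

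Over $k_s$, an extension of $\mathbb G_a$ by $T$ has a scheme-theoretic section preserving $0$, since $\operatorname{Pic}\mathbb A^1=0$. This section is a homomorphism, because every morphism $\mathbb A^2\to T$ is constant. It is unique, so it descends to $k$. Thus $\operatorname{Ext}^1(\mathbb G_a,T)=0$. Also $\operatorname{Hom}(\mathbb G_a,R_KT)=0$ by adjunction, and (d) follows. ∎

**Proposition 9.** *Assume $\mu_p\notin\Sigma$, and let $G$ be unipotent.*

*(a) For $n\ge0$, the connecting maps give an isomorphism*
$$\varinjlim_K\operatorname{Ext}^n_\Sigma(G,U_K)\cong\operatorname{Ext}^{n+1}_\Sigma(G,T).$$

*(b) $\operatorname{Ext}^i_\Sigma(G,T)=0$ for $i\ge3$.*

*(c) If $\Sigma_p\neq\varnothing$, then also $\operatorname{Ext}^2_\Sigma(G,T)=0$.*

*Proof.* (a) By (2) and Lemma 5(b) over $k_i$, we have $\varinjlim\operatorname{Ext}^j(N,R_KT)=0$ for every unipotent $N$ and every $j$. Each object of $\mathcal F_\Sigma$ is the product of a unipotent group and a group of order prime to $p$. So Lemma 1 applies to $(R_KT)$ with $\Lambda=\mathbb Z_{(p)}$. As $G$ is killed by a power of $p$, it gives
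$$\varinjlim\operatorname{Ext}^j_\Sigma(G,R_KT)=0\quad\text{for all }j.$$
Now take the limit of the long exact sequences of $0\to T\to R_KT\to U_K\to0$.

(b) Suppose $n$ is such that $\operatorname{Ext}^{n+1}_\Sigma(G,-)$ vanishes on connected unipotent groups. Then the epimorphism $U_{K'}\to U_K$ of Lemma 8(b) is surjective on $\operatorname{Ext}^n_\Sigma(G,-)$. Its composite with $U_K\subset U_{K'}$ is multiplication by $p$. Hence the limit in (a) is $p$-divisible. It is also killed by a power of $p$, so it is zero.

By Proposition 7, this applies to all $n\ge2$, which proves (b). If $\alpha_p\in\Sigma$ it also applies to $n=1$, which proves (c) in that case.

(c) It remains to treat $\Sigma_p=\{\mathbb Z/p\}$. If $N$ is the kernel of an isogeny of $\mathbb G_a$, then $\operatorname{Ext}^2_\Sigma(N,T)$ is a quotient of $\operatorname{Ext}^2_\Sigma(\mathbb G_a,T)$ by (b). So by (U1) we may assume $G=\mathbb G_a$. We show that the map
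$$q:\operatorname{Ext}^2(\mathbb G_a,T)\to\operatorname{Ext}^2_\Sigma(\mathbb G_a,T)$$
is both surjective and zero.

*The map $q$ is surjective.* By (a) and Lemma 6, every element of the target comes from a class $\eta\in\operatorname{Ext}^1(\mathbb G_a,U_K/E)$, with $E\subset U_K$ finite étale. The obstruction to lifting $\eta$ to $U_K$ is $\partial\eta\in\operatorname{Ext}^2(\mathbb G_a,E)$.

By Lemma 8(c), every element of $E(k_s)$ is divisible by $p$ in $U_L(k_s)$ for some $L\supset K$. The chosen preimages generate a finite $\Gamma$-module. It defines an étale subgroup $E'\subset U_L$ with $pE'=E$.

The epimorphism $p:E'\to E$ is surjective on $\operatorname{Ext}^2(\mathbb G_a,-)$, by Proposition 7 for the empty set $\Sigma$. Its composite with $E\subset E'$ induces multiplication by $p$, which is zero. So $\partial\eta$ dies in $E'$. Therefore the image of $\eta$ in $\operatorname{Ext}^1(\mathbb G_a,U_L/E')$ lifts to $\operatorname{Ext}^1(\mathbb G_a,U_L)$. The boundary of this lift is the required preimage under $q$.

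*The map $q$ is zero.* Let $\xi\in\operatorname{Ext}^2(\mathbb G_a,T)$. Naturality of Verschiebung gives
$$(V_T)_*\,\xi^{(p)}=(V_{\mathbb G_a})^*\,\xi=0.$$
So $\xi^{(p)}=0$, which means that $\xi$ vanishes over $k^{1/p}$. By (2), $\xi$ dies in $R_KT$ for some finite $K\subset k^{1/p}$. Hence $\xi$ is the boundary of an extension
$$0\to U_K\to X\to\mathbb G_a\to0.\tag{4}$$

Both ends of (4) are killed by $p$. Thus $p_X$ factors through a homomorphism $\mathbb G_a\to U_K$, which is zero by Lemma 8(d). So $X$ is a smooth affine group killed by $p$, and therefore embeds in a vector group $\mathbb G_a^m$ [CGP, Lemma B.1.10].

Choose a linear map $\mathbb G_a^m\to\mathbb G_a^d$, with $d=\dim U_K$, that is bijective on $\operatorname{Lie}U_K$. Let $\rho$ be its restriction to $X$. Then $\rho|_{U_K}$ is an isogeny whose kernel is an étale $p$-group, so it is invertible in $\mathcal C_\Sigma$. The map $(\rho|_{U_K})^{-1}\rho$ splits (4) in $\mathcal C_\Sigma$. Hence $q(\xi)=0$. ∎

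## 6. Proof of Theorem A

For a prime $\ell$, let $h_\ell$ be the supremum of the $i$ such that $\operatorname{Ext}^i_\Sigma(G,H)\ne0$ for some groups $G,H$ killed by powers of $\ell$. Put $h_\ell=0$ if there is no such $i$.

**Lemma 10.** $\operatorname{hd}\mathcal C_\Sigma=\max(1,\sup_\ell h_\ell)$.

*Proof.* By [B1, Examples 3.4], some short exact sequence in $\mathcal C$ does not split in $\mathcal C/\mathcal F$. It cannot split in $\mathcal C_\Sigma$. This gives the inequality $\ge$.

Let $n>\max(1,\sup h_\ell)$. By primary decomposition, $\operatorname{Ext}^n_\Sigma$ vanishes on pairs of groups of finite exponent. Every group $G$ has a divisible subgroup with quotient of finite exponent: take a minimal subgroup of the form $mG$, $m\geq1$.

If $G$ is divisible and $mH=0$, the sequence $0\to G[m]\to G\to G\to0$ embeds $\operatorname{Ext}^n_\Sigma(G,H)$ in $\operatorname{Ext}^n_\Sigma(G[m],H)=0$. So $\operatorname{Ext}^n_\Sigma(-,H)=0$ whenever $H$ has finite exponent.

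If $H$ is divisible, then $\operatorname{Ext}^n_\Sigma(G,H[m])=0$ for all $m\geq 1$, so $\operatorname{Ext}^n_\Sigma(G,H)$ is torsion-free. But Lemma 1 with $\Lambda=\mathbb Q$, together with (1), gives
$$\mathbb Q\otimes\operatorname{Ext}^n_\Sigma(G,H)=\mathbb Q\otimes\operatorname{Ext}^n(G,H)=\mathbb Q\otimes\operatorname{Ext}^n_{\mathcal C/\mathcal F}(G,H)=0.$$
So this group is zero as well. ∎

Let $\ell\neq p$. Groups killed by a power of $\ell$ are finite étale. If $\mathbb Z/\ell\in\Sigma$, then $h_\ell=0$. Otherwise, Lemma 1 with $\Lambda=\mathbb Z_{(\ell)}$ and Lemmas 2 and 3 give $h_\ell=1+\operatorname{cd}_\ell k$. It remains to show that $\max(1,h_p)=\delta$ when $p>0$.

### Upper bounds

A group killed by a power of $p$ is affine. It is an extension of a unipotent group by a finite $p$-group of multiplicative type. Let $U$ denote a group of the first kind, and $M,M'$ groups of the second. There are three cases to consider.

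**(I) $\operatorname{Ext}^i_\Sigma(G,U)$ with $G$ affine.** By Proposition 7, this vanishes for $i\ge3$. If $\{\mathbb Z/p,\alpha_p\}\subset\Sigma$, it vanishes for $i\ge2$, since then $U\cong U^0$ in $\mathcal C_\Sigma$.

If $\mu_p\in\Sigma$, then $M=0$ in $\mathcal C_\Sigma$ and the other two cases do not arise. So assume $\mu_p\notin\Sigma$ in (II) and (III).

**(II) $\operatorname{Ext}^i_\Sigma(M',M)$.** This equals $\operatorname{Ext}^i(M',M)$, by Lemma 5(b) and the dual part of Lemma 1. Pass to character groups and use Lemmas 2 and 3. As $M,M'$ vary, the highest nonzero degree is exactly $1+\operatorname{cd}_pk\le2$.

**(III) $\operatorname{Ext}^i_\Sigma(U,M)$.** Choose an exact sequence $0\to M\to T\to T'\to0$ with $T,T'$ tori. By Proposition 9, the group vanishes for $i\ge4$, and for $i\ge3$ if $\Sigma_p\ne\varnothing$. If $k$ is perfect, all the $U_K$ are zero, so it vanishes for $i\ge2$.

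Together these give $h_p\le\delta$ for every entry of the table.

### Lower bounds

Case (II) gives equality when $k$ is perfect and $\Sigma_p=\{\mathbb Z/p,\alpha_p\}$. The following three statements cover all other entries with $\delta>1$.

**If $\mathbb Z/p\notin\Sigma$ or $\alpha_p\notin\Sigma$, then $h_p\ge2$.** Let $S$ be the missing group. It is the kernel of $f:\mathbb G_a\to\mathbb G_a$, where $f(x)=x^p-x$ or $f(x)=x^p$.

Frobenius twist is exact and preserves $\mathcal F_\Sigma$, so both it and Verschiebung descend to $\mathcal C_\Sigma$. Let $\eta\in\operatorname{Ext}^1_\Sigma(\mathbb G_a,\mathbb G_a)$. Since $V_{\mathbb G_a}=0$, Verschiebung on the middle term induces a morphism $v(\eta):\mathbb G_a^{(p)}=\mathbb G_a\to\mathbb G_a$ in $\mathcal C_\Sigma$. By naturality, $v(f_*\eta)=f\circ v(\eta)$. For the class $w$ of the Witt group $W_2$, we have $v(w)=\mathrm{id}$.

Suppose $\operatorname{Ext}^2_\Sigma(\mathbb G_a,S)=0$. Then $w=f_*\eta$ for some $\eta$, so $f\circ v(\eta)=\mathrm{id}$. Thus $S$ is a nonzero direct summand of $\mathbb G_a$ in $\mathcal C_\Sigma$. But $\operatorname{Hom}_\Sigma(\mathbb G_a,S)=0$, because $\mathbb G_a$ has no nonzero finite quotient. This is a contradiction.

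For the last two statements, let $k$ be imperfect. Take $T=\mathbb G_m$ and a finite extension $k\subsetneq K\subset k^{1/p}$.

**If $\mu_p\notin\Sigma$, then $h_p\ge2$.** The group $U_K$ has positive dimension, so its identity is nonzero in $\varinjlim_L\operatorname{Hom}_\Sigma(U_K,U_L)$. By Proposition 9(a), $\operatorname{Ext}^1_\Sigma(U_K,\mathbb G_m)\neq0$. Since $p$ kills $U_K$, the Kummer sequence embeds this group in $\operatorname{Ext}^2_\Sigma(U_K,\mu_p)$.

**If $\Sigma_p=\varnothing$, then $h_p\ge3$.** The Frobenius kernel of $U_K$ is nonzero, so it contains $\alpha_p$ by (U1). By Proposition 9(a), $\operatorname{Ext}^1(\alpha_p,\mathbb G_m)\ne0$. The Frobenius sequence of $\mathbb G_a$ and the Kummer sequence give maps
$$\operatorname{Ext}^1(\alpha_p,\mathbb G_m)\hookrightarrow\operatorname{Ext}^2(\mathbb G_a,\mathbb G_m)\hookrightarrow\operatorname{Ext}^3(\mathbb G_a,\mu_p).$$
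The first is injective by Lemma 8(d), and the second because $p$ kills $\mathbb G_a$. The last group equals $\operatorname{Ext}^3_\Sigma(\mathbb G_a,\mu_p)$, by Lemma 1 with $\Lambda=\mathbb Z_{(p)}$.

This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

The category $\mathcal F$ is the direct sum of its primary parts. For $\ell\ne p$, the $\ell$-part has dimension $1+\operatorname{cd}_\ell k$ by Lemma 3. As $\operatorname{cd}_pk\le1$, it suffices to show that the dimension $e$ of the $p$-part equals $\varepsilon$. By Lemma 2 we may compute Ext in $\mathcal C$, and §6 gives $e\le3$.

We have $e\ge2$. Indeed, let $w'\in\operatorname{Ext}^1(\alpha_p,\mathbb G_a)$ be the restriction of $w$. Its invariant $v(w'):\alpha_p\to\mathbb G_a$, defined as above, is the inclusion. Frobenius $F$ kills every homomorphism $\alpha_p\to\mathbb G_a$, so $w'$ is not in the image of $F_*$. Hence $\operatorname{Ext}^2(\alpha_p,\alpha_p)\neq0$.

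**Step 1: $e=3$ if and only if $\operatorname{Ext}^2(E,T)\neq0$ for some torus $T$ and some étale group $E$ killed by $p$.**

Suppose $\operatorname{Ext}^3(E,M)\neq0$ for simple finite $p$-groups $E,M$. By (I), $M$ is of multiplicative type. By Cartier duality $\operatorname{Ext}^3(M^D,E^D)\neq0$, so $E^D$ is of multiplicative type too, and $E$ is étale. Embed $M$ in a torus with quotient $T$. By Proposition 9(b), $\operatorname{Ext}^2(E,T)$ maps onto $\operatorname{Ext}^3(E,M)$. Conversely, $\operatorname{Ext}^2(E,T)$ embeds in $\operatorname{Ext}^3(E,T[p])$.

**Step 2: this holds if and only if $\operatorname{Ext}^2_L(\mathbb Z/p,\mathbb G_m)\neq0$ for some finite separable $L/k$.**

Given $E$ and $T$, choose $L$ splitting both. The norm $R_LT\to T$ is onto, and its kernel is a torus. By Proposition 9(b), $\operatorname{Ext}^2(E,T)$ is a quotient of $\operatorname{Ext}^2(E,R_LT)$. By Lemma 4, the latter is a sum of copies of $\operatorname{Ext}^2_L(\mathbb Z/p,\mathbb G_m)$. For the converse, take $E=\mathbb Z/p$ and $T=R_L\mathbb G_m$.

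**Step 3: $\operatorname{Ext}^2(\mathbb Z/p,\mathbb G_m)\cong\operatorname{Br}(k)[p]$ for every field $k$ of characteristic $p$.**

For smooth unipotent $U$, taking $k_s$-points gives a homomorphism
$$\operatorname{Ext}^1(\mathbb Z/p,U)\to\operatorname{Ext}^1_\Gamma(\mathbb Z/p,U(k_s)).$$
It is injective, because an equivariant splitting on points is a splitting of groups. It is surjective, because an extension of these torsion $\Gamma$-modules is a pushout of an extension of finite $\Gamma$-modules, that is, of étale groups.

Proposition 9(a) and Lemma 8(c) now give
$$\operatorname{Ext}^2(\mathbb Z/p,\mathbb G_m)\cong\operatorname{Ext}^1_\Gamma(\mathbb Z/p,\bar k^\times/k_s^\times)\cong\operatorname{Ext}^2_\Gamma(\mathbb Z/p,k_s^\times)\cong\operatorname{Br}(k)[p].$$
The second isomorphism holds because $\bar k^\times$ is uniquely $p$-divisible. The third follows from $0\to\mathbb Z\to\mathbb Z\to\mathbb Z/p\to0$ and Hilbert's Theorem 90. Applying Step 3 to each $L$ gives $e=\varepsilon$. ∎

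## 8. Proof of Theorem C

**Proposition 11.** *Over any field, let $G$ be a group and $N$ a finite group. Every $\xi\in\operatorname{Ext}^2(G,N)$ dies under an embedding of $N$ in a finite group.*

*Proof.* By the long exact sequence, the groups $G$ with this property for all $N$ are stable under extensions. By [B1, Prop. 2.8], we may assume that $G$ is finite, a torus, an abelian variety, or $\mathbb G_a$.

If $G$ is finite, then $\xi$ is represented by an extension of finite groups (Lemma 2), and we are done.

Suppose $G$ is a torus, an abelian variety, or $\mathbb G_a$ in characteristic $0$. Choose $m\geq1$ killing $N$. Then $\xi$ is the boundary of a class in $\operatorname{Ext}^1(G[m],N)$. That class dies in its own middle term, which is finite.

Finally, let $G=\mathbb G_a$ and $p>0$. By Lemma 2, $\xi$ dies in an affine group $H\supset N$. Over $\bar k$, the group $H$ embeds in some $\mathbb G_m^r\times W_n^s$ [DG, IV.3.1.1, V.1.2.5]. This embedding is defined over a finite extension $K$. With $K'$ as in (3), we obtain
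$$H\subset H_1:=R_K(\mathbb G_m^r\times W_n^s)\subset H_2:=R_{K'}(\mathbb G_m^r\times W_{n+1}^s).$$
Here $W_n\subset W_{n+1}$ is the subgroup where the first coordinate vanishes. Both $H_1$ and $H_2$ are smooth and connected. Since
$$p\,(x_0,\dots,x_n)=(0,x_0^p,\dots,x_{n-1}^p),$$
statement (3) gives $pH_2=H_1$.

By (1), the epimorphism $p:H_2\to H_1$ is surjective on $\operatorname{Ext}^1_{\mathcal C/\mathcal F}(\mathbb G_a,-)$. Its composite with $H_1\subset H_2$ induces multiplication by $p$, which is zero. So the inclusion $H_1\subset H_2$ induces zero on this functor.

Write $\xi=\partial\eta$ with $\eta\in\operatorname{Ext}^1(\mathbb G_a,H_1/N)$. By the previous paragraph, the image of $\eta$ in $\operatorname{Ext}^1(\mathbb G_a,H_2/N)$ splits in $\mathcal C/\mathcal F$. An extension of smooth connected groups that splits in $\mathcal C/\mathcal F$ splits in $\mathcal C$ after pushout by an isogeny [B1, Lemma 3.3]. Hence $\eta$ dies in $H_2/N'$ for some finite $N'\supset N$. By naturality of $\partial$, the class $\xi$ dies in $N'$. ∎

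To prove Theorem C, let $G\in\mathcal C$. Choose a projective resolution $P_\bullet$ of $G$ in $\operatorname{Pro}(\mathcal C)$, and put $Q_\bullet=\varpi_0(P_\bullet)$. Ext groups in $\mathcal C$ and $\operatorname{Pro}(\mathcal C)$ agree [O1, Thm. 3.5]. So for finite $N$, the complex $\operatorname{Hom}(Q_\bullet,N)=\operatorname{Hom}(P_\bullet,N)$ computes $\operatorname{Ext}^*(G,N)$.

Any morphism $\varphi:Q_2/dQ_3\to N$ is a 2-cocycle. By Proposition 11, it becomes a coboundary after embedding $N$ in a larger finite group. Hence $\varphi$ vanishes on the subobject
$$\varpi_2(G)=\ker(Q_2/dQ_3\to Q_1).$$
Since $Q_2/dQ_3$ is profinite, the kernels of all such $\varphi$ have zero intersection. Thus $\varpi_2(G)=0$.

The functor $\varpi_2$ commutes with filtered inverse limits [B3, §2.2], so it vanishes on all of $\operatorname{Pro}(\mathcal C)$. Dimension shifting gives $\varpi_i=0$ for all $i\ge2$. ∎
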